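\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\MM}{\overline{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\shP}{\#\mathrm{P}}
\newcommand{\ModP}{\mathrm{Mod}_q\mathrm{P}}
\begin{document}
\title{The cross-ratio degree problem is $\shP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Summary of Results}
We work over $\mathbb{C}$. Let $N$ be a set of $n\geq 3$ markings, and let
$\QQ=(Q_1,\ldots,Q_{n-3})$ be a list of $4$-element subsets of $N$.
Prescribe a general value for the cross-ratio of each quadruple $Q_j$.
The number of configurations of $n$ distinct points on $\PP^1$ with these
cross-ratios, up to projective equivalence, is the \emph{cross-ratio degree}
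$d(\QQ)$. Equivalently,
$$d(\QQ)=\int_{\MM_{0,N}} X_{Q_1}\cdots X_{Q_{n-3}},$$
where $X_Q$ is the class of a fiber of the forgetful map
$\MM_{0,N}\to\MM_{0,Q}\cong\PP^1$.

The \emph{cross-ratio degree problem} asks for $d(\QQ)$ in terms of the
hypergraph $\QQ$; see [Si] for an account. There are recursive algorithms
([GGS], [G]), an upper bound by a number of perfect matchings ([Si]), and a
Hall-type criterion for $d(\QQ)$ to be nonzero ([BELL]). The first result
determines the computational complexity of the problem.

Call $\QQ$ \emph{two-pointed} if there are two markings such that every
$Q_j$ contains at least one of them. Recall that $\shP$ is the class of
functions which count the accepting runs of a nondeterministic
polynomial-time machine. For $q\geq 2$, the class $\ModP$ consists of the
problems of deciding whether such a function is nonzero modulo $q$.

\begin{pr}\label{main}
The following statements hold both for arbitrary lists $\QQ$ and for
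two-pointed lists.
\begin{enumerate}
\item[(i.)] The function $\QQ\mapsto d(\QQ)$ is $\shP$-complete under
polynomial-time Turing reductions.
\item[(ii.)] For every $q\geq 2$, deciding whether
$d(\QQ)\not\equiv 0\pmod q$ is $\ModP$-complete under polynomial-time
many-one reductions.
\end{enumerate}
\end{pr}

In particular, unless $\mathrm{P}=\mathrm{NP}$, no formula for $d(\QQ)$ can
be evaluated in polynomial time. By (ii), even the parity of $d(\QQ)$ is
hard. In this respect cross-ratio degrees differ from numbers of perfect
matchings, whose parity is given by a determinant.

The number two is best possible. If a single marking lies in every $Q_j$,
place it at $\infty$. The cross-ratio equations become linear, so
$d(\QQ)\leq 1$. By [BELL], $d(\QQ)>0$ if and only if any $k\geq 1$ of the
quadruples together contain at least $k+3$ markings. This condition is
checked in polynomial time by applying Hall's Theorem after the removal of
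each triple of markings.

Proposition (\ref{main}) is deduced from an exact evaluation. Let $\Gamma$
be a bipartite graph with vertex classes $R$ and $E$. The elements of $R$
will be called \emph{rows}. Assume that $m=|R|\geq 1$ and that every row has
a neighbor. Fix a partition
$$E=E_1\sqcup\cdots\sqcup E_m$$
into $m$ nonempty \emph{blocks}. A \emph{transversal} is a subset
$T\subset E$ with exactly one element in each block. It is \emph{matchable}
if $\Gamma$ contains a perfect matching between $R$ and $T$. Let
$\tau(\Gamma)$ be the number of matchable transversals. Each is counted
once, however many matchings it admits.

\begin{pr}\label{count}
Let $\Gamma$ have $s$ edges. A two-pointed list $\QQ$ on $n=|E|+s+3$
markings satisfying
$$d(\QQ)=\tau(\Gamma)$$
can be constructed in polynomial time.
\end{pr}

The proof passes through a larger family of intersection numbers. For
$S\subset N$ with $|S|\geq 4$ and $i\in S$, let $X_{S,i}$ be the pull-back to
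$\MM_{0,N}$ of the cotangent class $\psi_i$ on $\MM_{0,S}$. When $|S|=4$,
this is the class $X_S$ above. Following [BELL], the \emph{Kapranov degree}
of a list $\KK=((S_1,i_1),\ldots,(S_{n-3},i_{n-3}))$ is
$$d(\KK)=\int_{\MM_{0,N}} X_{S_1,i_1}\cdots X_{S_{n-3},i_{n-3}}.$$
The larger family reduces to the smaller one at a linear cost.

\begin{pr}\label{reduce}
For every list $\KK$, a list $\QQ$ of quadruples on
$$n+\sum_j\,(|S_j|-4)$$
markings satisfying $d(\QQ)=d(\KK)$ can be constructed in polynomial time.
Each quadruple of $\QQ$ contains one of the markings $i_1,\ldots,i_{n-3}$.
\end{pr}

Two earlier works are closest to these results. Silversmith [Si] introduced
the comparison of cross-ratio degrees with perfect matchings, by means of
intersection theory on a product of projective lines. The same ambient space
is used in section (\ref{seccount}). Reinke and Silversmith [RS] showed that
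the values of a chromatic polynomial at negative integers are, up to sign,
Kapranov degrees. Together with [L], their formula shows that general
Kapranov degrees are $\shP$-hard. Their sets $S_j$ are not quadruples, and
their markings $i_j$ run over all the vertices of the graph.

\subsection{Permanents}\label{perm}
Let $A=(a_{rj})$ be an $m\times m$ matrix of non-negative integers with no
zero row and no zero column. Let $s$ be the sum of its entries. For each pair
$(r,j)$, put $a_{rj}$ elements in the block $E_j$ and join each of them to
the row $r$ alone. Then $|E|=s$, and $\tau(\Gamma)$ is the permanent of $A$.
By Proposition (\ref{count}),
$$\operatorname{per}(A)=d(\QQ)$$
for a two-pointed list on $2s+3$ markings.

For example, the $1\times 1$ matrix $A=(2)$ leads to the seven markings
$0,1,\infty,x,e,f,y$ and to the list
$$\{0,1,x,e\},\quad \{0,1,x,f\},\quad \{\infty,e,f,y\},\quad
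\{\infty,0,1,y\}.$$
The first two conditions make $e$ and $f$ fractional linear functions of $x$
with different poles. The last two prescribe the value of a linear
combination of $e$ and $f$. The resulting equation for $x$ has two solutions.

\subsection{Euler characteristics}
Let $L$ be the globally generated line bundle on $\MM_{0,N}$ with class
$X_{Q_1}+\cdots+X_{Q_{n-3}}$. Since $X_Q^2=0$ for every quadruple $Q$,
$$\int c_1(L)^{n-3}=(n-3)!\;d(\QQ).$$
By Riemann--Roch, $d(\QQ)$ is the coefficient of $t^{n-3}$ in the polynomial
$\chi(\MM_{0,N},L^t)$. It can therefore be recovered from the values at
$t=0,\ldots,n-3$. By Proposition (\ref{main}), computing the volume or the
Euler characteristic of a line bundle on $\MM_{0,N}$, given as a sum of
classes $X_Q$, is $\shP$-hard.

\section{The Classes $X_{S,i}$}
\subsection{Equations for $X_{S,i}$}
By [Ka], the linear system $|\psi_i|$ on $\MM_{0,S}$ is base point free, and
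its members are described on $M_{0,S}$ as follows. Choose a coordinate
$\zeta$ on $\PP^1$ with its pole at the marking $i$. Let $\zeta_a$ be the
value of $\zeta$ at the marking $a$. The members of $|\psi_i|$ are defined by
the equations
\begin{equation}\label{lin}
\sum_{a\in S\setminus\{i\}} c_a\zeta_a=0,
\qquad\text{where}\quad \sum_{a\in S\setminus\{i\}} c_a=0.
\end{equation}
The condition on the coefficients makes the equation independent of the
choice of $\zeta$.

A list $\KK$ thus gives a system of $n-3$ equations (\ref{lin}) on
$M_{0,N}$, one for each pair $(S_j,i_j)$. Let $V(\KK)$ be the vector space of
coefficients of the whole system.

\begin{lm}\label{bertini}
For a general point of $V(\KK)$, the system has exactly $d(\KK)$ solutions in
$M_{0,N}$.
\end{lm}
\begin{proof}
The $n-3$ linear systems pull back to base point free systems on the
nonsingular projective variety $\MM_{0,N}$ of dimension $n-3$. By Bertini's
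Theorem, general members meet transversely in finitely many points, none of
which lies in the boundary.
\end{proof}

\subsection{The Proof of Proposition (\ref{reduce})}
Suppose that $\KK$ contains a pair $(S,i)$ with $|S|\geq 5$. Choose distinct
markings $a,b\in S\setminus\{i\}$, and let $B=S\setminus\{i,a,b\}$. Then
$|B|\geq 2$. Let $y$ be a new marking. Let $\KK'$ be the list on
$N\cup\{y\}$ obtained by replacing $(S,i)$ with the two pairs
$$(\{i,a,b,y\},\,i),\qquad (B\cup\{i,y\},\,i).$$

\begin{lm}\label{split}
$d(\KK')=d(\KK)$.
\end{lm}
\begin{proof}
Up to scaling the first of them, general equations for the two new pairs are
\begin{equation}\label{two}
\zeta_y=\lambda\zeta_a+(1-\lambda)\zeta_b,\qquad
c_y\zeta_y+\sum_{e\in B}c_e\zeta_e=0,
\end{equation}
where $c_y+\sum_{e\in B} c_e=0$. Elimination of $\zeta_y$ gives equation
(\ref{lin}) for $(S,i)$, with
$$c_a=\lambda c_y,\qquad c_b=(1-\lambda)c_y.$$
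This change of coefficients is birational. Lemma (\ref{bertini}) may
therefore be applied to $\KK$ and $\KK'$ simultaneously, with the same
equations for all the other pairs.

Forgetting $y$ maps the solutions for $\KK'$ injectively to the solutions for
$\KK$. A solution for $\KK$ lies in the image unless the point $\zeta_y$
defined by (\ref{two}) coincides with another marking. Such a coincidence
means that
\begin{equation}\label{bad}
c_a(\zeta_a-\zeta_e)+c_b(\zeta_b-\zeta_e)=0
\end{equation}
for some $e\in N\setminus\{i\}$.

Let $I\subset M_{0,N}\times V(\KK)$ be the variety of pairs consisting of a
configuration and a system which it solves. At a fixed configuration, each of
the $n-3$ equations imposes one nonzero linear condition on its own
coefficients. Hence $I$ is a vector bundle over $M_{0,N}$. It is irreducible
of dimension $\dim V(\KK)$.

In a fiber of this bundle, $c_a$ and $c_b$ may be prescribed arbitrarily.
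Indeed, the two conditions in (\ref{lin}) can then be solved for the
coefficients of two markings of $B$. Since $\zeta_a\neq\zeta_b$, each
equation (\ref{bad}) defines a proper closed subset of $I$. These subsets
have dimension less than $\dim V(\KK)$, so they miss the general fiber of
$I\to V(\KK)$. For general coefficients, the two solution sets are therefore
in bijection.
\end{proof}

The passage from $\KK$ to $\KK'$ adds one marking and lowers
$\sum_j(|S_j|-4)$ by one. It does not change the set of distinguished
markings $i_j$. Proposition (\ref{reduce}) follows by induction. \qed

\section{The Proof of Proposition (\ref{count})}\label{seccount}
\subsection{The List}
Let $E(r)\subset E$ be the set of neighbors of the row $r$. Take the marking
set
$$N=\{0,1,\infty\}\sqcup\{x_1,\ldots,x_m\}\sqcup E.$$
Let $\KK$ consist of the following $|E|+m=|N|-3$ pairs:
\begin{align}
&(\{0,1,x_j,e\},\ 0) &&\text{for } 1\leq j\leq m \text{ and } e\in E_j,
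\label{first}\\
&(\{0,1,\infty\}\cup E(r),\ \infty) &&\text{for } r\in R.\label{second}
\end{align}
Proposition (\ref{reduce}) converts $\KK$ to a list of quadruples with the
same degree, each containing $0$ or $\infty$. The number of markings becomes
$$(3+m+|E|)+\sum_{r\in R}(|E(r)|-1)=|E|+s+3.$$
It remains to prove $d(\KK)=\tau(\Gamma)$.

Let $z$ be the coordinate in which the markings $0,1,\infty$ have the values
$0,1,\infty$. For the pairs (\ref{first}), take $\zeta=1/z$ and put
$w_j=1/z_{x_j}$. A general equation (\ref{lin}) is then
\begin{equation}\label{mob}
z_e=\frac{1}{\mu_e w_j+1-\mu_e},\qquad e\in E_j.
\end{equation}
For the pairs (\ref{second}), take $\zeta=z$. The equations are
\begin{equation}\label{rows}
\sum_{e\in E(r)}c_{re}z_e=b_r,\qquad r\in R.
\end{equation}
Here $c_{re}$ and $b_r$ are unconstrained, because the coefficient of the
marking $0$ absorbs the condition in (\ref{lin}). Set $c_{re}=0$ for
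$e\notin E(r)$, so that $c$ is an $m\times|E|$ matrix. For general $c$ and a
transversal $T$, the square submatrix $c_T$ is invertible exactly when $T$ is
matchable.

Fix general constants $\mu_e$. In particular, they are distinct and different
from $0$ and $1$. The functions (\ref{mob}) embed the $w_j$-line as a curve
$C_j\subset(\PP^1)^{E_j}$ of degree one over each factor. Let
$$C=C_1\times\cdots\times C_m\subset Y=(\PP^1)^E.$$
The functions $z_{x_j}$ and $z_e$ on $C$ are nonconstant and pairwise
distinct. Hence the locus in $M_{0,N}$ defined by (\ref{mob}) is identified
with a dense open subset $C^\circ\subset C$, contained in $\Aff^E$. By Lemma
(\ref{bertini}), $d(\KK)$ is the number of solutions of (\ref{rows}) in
$C^\circ$, for general $c$ and $b$.

If the general matrix $c$ has rank less than $m$, then (\ref{rows}) has no
solution for general $b$, and no transversal is matchable. In this case
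$d(\KK)=0=\tau(\Gamma)$. Assume from now on that $c$ has rank $m$.

\subsection{The Intersection}
Let $Z\subset Y$ be the closure of the affine subspace of $\Aff^E$ defined by
(\ref{rows}). Then $Z$ is irreducible of dimension $|E|-m$, and
\begin{equation}\label{bdry}
\dim\,(Z\setminus\Aff^E)\leq|E|-m-1.
\end{equation}

\begin{lm}\label{proper}
For general $c$ and $b$, the intersection $Z\cap C$ is transverse and is
contained in $C^\circ$.
\end{lm}
\begin{proof}
Let $G$ be the group of transformations $z_e\mapsto\alpha_ez_e+\beta_e$ of
$Y$, where $\alpha_e\neq 0$. Its orbits are the strata
$$Y_J=\{z\in Y:\ z_e=\infty\text{ if and only if }e\in J\},
\qquad J\subset E.$$
The action preserves the form of the equations (\ref{rows}). It therefore
suffices to prove the Lemma for a general translate $gZ$.

The functions (\ref{mob}) on $C_j$ have their poles at the distinct points
$w_j=1-1/\mu_e$. Hence $C\cap Y_J$ is empty if $J$ meets some block twice,
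and has dimension $m-|J|$ otherwise. For $J\neq\emptyset$, inequality
(\ref{bdry}) gives
$$\dim(Z\cap Y_J)+\dim(C\cap Y_J)\leq |E|-|J|-1<\dim Y_J.$$
Kleiman's Transversality Theorem [Kl], applied to the homogeneous space
$Y_J$, shows that $gZ\cap C\cap Y_J$ is empty for general $g$. Now apply the
same Theorem to $Y_\emptyset=\Aff^E$. A general translate $gZ$ misses
$(C\setminus C^\circ)\cap\Aff^E$, which has dimension less than $m$, and it
meets $C^\circ$ transversely.
\end{proof}

By Lemma (\ref{proper}), $d(\KK)$ equals the intersection number
$[Z]\cdot[C]$ on $Y$. The class of $C_j$ is the sum of the classes of the
coordinate lines of $(\PP^1)^{E_j}$. Therefore
$$[C]=\sum_T\,[(\PP^1)^T\times\{p_T\}],$$
where $T$ runs over all transversals and $p_T$ is a general point of
$(\PP^1)^{E\setminus T}$.

By (\ref{bdry}), the subvariety $(\PP^1)^T\times\{p_T\}$ does not meet
$Z\setminus\Aff^E$. Its intersection with $Z$ is found by solving
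(\ref{rows}) for the variables in $T$, with general values given to the other
variables. If $c_T$ is invertible, there is one reduced solution. If $c_T$ is
singular, the linear projection $Z\cap\Aff^E\to\Aff^{E\setminus T}$ is not
dominant, and there is no solution. Hence
$$d(\KK)=[Z]\cdot[C]=\tau(\Gamma),$$
and Proposition (\ref{count}) follows. \qed

\section{The Proof of Proposition (\ref{main})}
\subsection{Membership in $\shP$}
The following recursion is known ([GGS], [G]). Its short derivation is
included. For $n=3$, the list is empty and has degree $1$. Let $n\geq 4$ and
write $Q_1=\{a,a',b,b'\}$. A boundary fiber of $\MM_{0,N}\to\MM_{0,Q_1}$ gives
$$X_{Q_1}=\sum D_{A|B},$$
where the sum is over the partitions $N=A\sqcup B$ with $a,a'\in A$ and
$b,b'\in B$, and
$$D_{A|B}\cong\MM_{0,A\cup\{*\}}\times\MM_{0,B\cup\{*\}}$$
is the corresponding boundary divisor.

Let $j\geq 2$. If $Q_j$ has two markings on each side, the forgetful map to
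$\MM_{0,Q_j}$ is constant on $D_{A|B}$, so $X_{Q_j}$ restricts to zero. If
$Q_j$ has at least three markings in $A$, replace its marking in $B$, if
there is one, by $*$. The restriction of $X_{Q_j}$ is the pull-back of the
class of this new quadruple from the first factor. The same holds with $A$
and $B$ exchanged. Let $\QQ_A$ and $\QQ_B$ be the two lists so obtained.

Call the partition \emph{admissible} if no $Q_j$ with $j\geq 2$ is divided
evenly and if $\QQ_A$ has $|A|-2$ members. Then $\QQ_B$ has $|B|-2$ members,
and
\begin{equation}\label{rec}
d(\QQ)=\sum_{A|B\ \mathrm{admissible}}d(\QQ_A)\,d(\QQ_B).
\end{equation}

Consider the nondeterministic machine which accepts the empty list, and which
otherwise guesses a partition, rejects if it is not admissible, and runs on
$\QQ_A$ and then on $\QQ_B$. It accepts if both of these runs accept. Each
guess uses up one quadruple, so the machine runs in polynomial time. By
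(\ref{rec}), it has $d(\QQ)$ accepting runs. Thus $d$ lies in $\shP$, and the
problem in (ii) lies in $\ModP$.

By Valiant's Theorem [V], the permanent of a matrix with entries $0$ and $1$
is $\shP$-complete. A matrix with a zero row or column has permanent $0$. For
every other matrix, section (\ref{perm}) expresses the permanent as the
degree of a two-pointed list. This proves (i).

\subsection{Residues}
Let $U$ be a nonempty finite set, and let $\FF$ be a family of $3$-element
subsets of $U$. An \emph{exact cover} is a subfamily of $\FF$ which
partitions $U$. Counting exact covers is $\shP$-complete under parsimonious
reductions, that is, under polynomial-time reductions which preserve the
number of solutions ([HMRS]). Hence deciding whether their number is nonzero
modulo $q$ is $\ModP$-complete.

Let $k_u$ be the number of members of $\FF$ which contain $u$. We may assume
that $k_u\geq 1$ for all $u\in U$, since otherwise there is no exact cover.
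By Proposition (\ref{count}), part (ii) is a consequence of the next Lemma.

\begin{lm}\label{cover}
Fix $q\geq 2$. Given $(U,\FF)$, a bipartite graph $\Gamma$ with blocks can be
constructed in polynomial time such that $\tau(\Gamma)$ is congruent modulo
$q$ to the number of exact covers.
\end{lm}
\begin{proof}
For each $F\in\FF$ and each $u\in F$, take two blocks
$$\{a_{uF},\,f_{uF}\},\qquad\{b_{uF},\,g_{uF}\}.$$
For each $F\in\FF$, take one further block of $q$ elements,
$$\{h_F,\,t_{F,1},\ldots,t_{F,q-1}\}.$$
There are $7|\FF|$ blocks. The rows are as follows.
\begin{enumerate}
\item[(a.)] For each $u$, one row is joined to all the elements $a_{uF}$.
\item[(b.)] For each $u$, there are $k_u-1$ rows, each joined to all the
elements $b_{uF}$.
\item[(c.)] For each $F$, there are four rows. The first is joined to $h_F$
and to the three elements $f_{uF}$. The second is joined to $h_F$ and to the
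three elements $g_{uF}$. The third and fourth are joined to $h_F$ and to all
the elements $f_{uF}$, $g_{uF}$, and $t_{F,i}$.
\end{enumerate}
The number of rows is $\sum_u k_u+4|\FF|=7|\FF|$, as required.

The neighborhoods of these groups of rows are pairwise disjoint, so
matchability can be tested one group at a time. For each $u$, a matchable
transversal must contain exactly one element $a_{uF}$ and exactly $k_u-1$
elements $b_{uF}$. For each $F$, it contains one element from the block of
$h_F$, and so it must contain exactly three of the six elements
$f_{uF},g_{uF}$. Call a choice of one element from each of the blocks
$\{a_{uF},f_{uF}\}$ and $\{b_{uF},g_{uF}\}$ \emph{balanced} if it satisfies
these counts.

Fix a balanced choice. The rows (a) and (b) can then be matched. For each
$F$, we count the elements of the block of $h_F$ which allow the four rows
(c) to be matched.

Suppose that the three chosen elements are the three $f_{uF}$. The second row
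can only be matched to $h_F$, and the choice of $h_F$ does give a matching.
The count is $1$. By symmetry, the count is also $1$ if the chosen elements
are the three $g_{uF}$. In the remaining case, the chosen elements include
some $f_{uF}$ and some $g_{vF}$. Match these to the first and second rows.
The third and fourth rows accept any two elements. The count is $q$.

The number of matchable transversals extending a balanced choice is the
product of these counts over $F\in\FF$. Modulo $q$, therefore,
$\tau(\Gamma)$ is the number of balanced choices in which, for every $F$,
either all three $f_{uF}$ or all three $g_{uF}$ are chosen. Such a choice is
determined by the subfamily
$$\FF'=\{F\in\FF:\ \text{the elements }g_{uF}\text{ are chosen}\}.$$
The element $a_{uF}$ is chosen exactly when $F\in\FF'$, and $b_{uF}$ is
chosen exactly when $F\notin\FF'$. Both conditions at $u$ thus say that $u$
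lies in exactly one member of $\FF'$. The choices in question correspond
bijectively to the exact covers.
\end{proof}

The proof of Proposition (\ref{main}) is complete.

\begin{thebibliography}{HMRS}
\bibitem[BELL]{BELL} J. Brakensiek, C. Eur, M. Larson, and S. Li,
\emph{Kapranov degrees}, arXiv:2308.12285.
\bibitem[GGS]{GGS} M. Gallet, G. Grasegger, and J. Schicho,
\emph{Counting realizations of Laman graphs on the sphere},
Electron. J. Combin. \textbf{27} (2020).
\bibitem[G]{G} C. Goldner, \emph{Generalizing Kontsevich's formula to
multiple cross-ratios}, Electron. J. Combin. \textbf{27} (2020).
\bibitem[HMRS]{HMRS} H. B. Hunt III, M. V. Marathe, V. Radhakrishnan, and
R. E. Stearns, \emph{The complexity of planar counting problems},
SIAM J. Comput. \textbf{27} (1998), 1142--1167.
\bibitem[Ka]{Ka} M. Kapranov, \emph{Veronese curves and
Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$},
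J. Algebraic Geom. \textbf{2} (1993), 239--262.
\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general
translate}, Compositio Math. \textbf{28} (1974), 287--297.
\bibitem[L]{L} N. Linial, \emph{Hard enumeration problems in geometry and
combinatorics}, SIAM J. Algebraic Discrete Methods \textbf{7} (1986),
331--335.
\bibitem[RS]{RS} B. Reinke and R. Silversmith, \emph{Stable curves and
chromatic polynomials}, preprint (2024).
\bibitem[Si]{Si} R. Silversmith, \emph{Cross-ratio degrees and perfect
matchings}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5057--5072.
\bibitem[V]{V} L. G. Valiant, \emph{The complexity of computing the
permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.
\end{thebibliography}
\end{document}
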